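\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[bookmarks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Pb}{\overline{\mathbb{P}}{}^2}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Sing}{Sing}
\renewcommand{\phi}{\varphi}
\renewcommand{\ge}{\geqslant}
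\renewcommand{\le}{\leqslant}

\begin{document}

\title{Local Hermitian structures on closed four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 53C28, 53C55; Secondary: 32L25, 32D20, 57K40}
\keywords{Twistor space, orthogonal complex structure, analytic continuation, removable singularity, flag manifold}

\begin{abstract}
Orthogonal complex structures are studied on domains of an arbitrary Riemannian 4-manifold $M$, whose twistor space need not be complex. Weak solutions of finite energy are shown to be smooth away from isolated points and smooth curves, and the closed manifolds on which singularities occur are determined. This leads to a continuation theorem: if $M$ is closed, simply connected, real-analytic and not anti-self-dual, and $b^+\ge2$, then every local orthogonal complex structure extends to the whole of $M$. Without the condition on $b^+$, a single local structure forces $M$ to be homeomorphic to a complex surface or to a connected sum of reversed projective planes. A conjecture of Altavilla, Ballico, Brambilla and Salamon on discriminant loci is also proved for all smooth surfaces of bidegree $(1,1)$ in the flag manifold.
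\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The aim of this paper is to determine what an orthogonal complex structure (OCS) on part of a closed Riemannian 4-manifold $M$ implies about the whole. The graph of an OCS is a complex surface in the twistor space $Z$ of $M$, so we are asking how such a surface can be continued, and what happens to it over the boundary of its domain.

The question has mostly been studied when $Z$ is algebraic. For $\PP^3\to S^4$, Salamon and Viaclovsky \cite{SV} proved that an OCS defined off a closed set of zero length comes from a plane, and that one defined off a round circle comes from a plane or a real quadric. Further removability theorems for the flat metric are due to Chirka \cite{Ch}. For the flag manifold $\FF\to\PP^2$, Altavilla, Ballico, Brambilla and Salamon \cite{ABBS} used surfaces of low bidegree to construct structures on the complement of a point and of a circle. We shall see that these two singularities are the only ones of finite energy, for every metric.

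Section \ref{prelim} fixes notation for the twistor operator and the twistor space. In Section \ref{energy} we consider weak solutions of class $W^{1,2}$, with no assumption on the set where they fail to be smooth. Theorem \ref{reg} states that \emph{the singular set of such a solution consists of isolated points and disjoint smooth curves, and the closure of its graph is a smooth complex surface with boundary.} The theorem applies to every OCS defined off a closed set of $\sigma$-finite area. The extension theorems of Bishop and Shiffman used in \cite{SV} are not available here, because $Z$ is only almost complex. We use the Lee form instead, to convert the integrability condition into a linear equation.

Section \ref{global} draws the global conclusions. A closed manifold carrying a singular solution is diffeomorphic to a connected sum of copies of $S^1\times S^3$ and the reversed projective plane $\Pb$. If the metric is Einstein, then the solution is one of those in \cite{SV} and \cite{ABBS}.

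Our main result is Theorem \ref{main}, proved in Section \ref{cont}. There the metric is real-analytic, and the OCS is given only on an arbitrarily small open set. When the self-dual Weyl tensor $W^+$ vanishes, such local structures always exist. Otherwise, we show that \emph{on a closed manifold with $b^+\ge2$, every local OCS extends to a global one on a covering of degree at most four.} The statement resembles Nomizu's theorem on local Killing fields \cite{Nom}. The equation, however, is nonlinear, and a continuation might branch or become singular, as it does in the examples of \cite{ABBS}. We exclude both possibilities by global arguments. It follows that \emph{a closed simply connected analytic 4-manifold that has an OCS on some open set is anti-self-dual, or is homeomorphic to a complex surface or to $n\Pb$.} One obtains a diffeomorphism unless $b^+\le1$ and the metric is locally bihermitian on a dense open set. We have not determined the smooth type in that remaining case.

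The final Section \ref{flag} returns to the flag manifold. It is conjectured at the end of \cite{ABBS} that the discriminant locus of a non-real $(1,1)$-surface is topologically a smooth, horn or spindle torus. We prove this for every smooth such surface. The corresponding statement for quadrics in $\PP^3$ is in \cite{SV}.\smallskip

Several ingredients have earlier forms. For smooth structures, Lemma \ref{lee} expresses well-known relations between the Lee form and the curvature, see \cite{AG}. The link between conformally K\"ahler metrics and the twistor equation is due to Pontecorvo \cite{Pon}. For half conformally flat metrics, divisors of degree one and two were used to identify the underlying manifold by LeBrun \cite{LeB} and by Pedersen and Poon \cite{PP}, and Section \ref{global} follows their idea. The restriction that $W^+$ places on a local OCS is explained in \cite{Sal}, and Lemma \ref{angle} is akin to identities of bihermitian geometry in \cite{AGG}.

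\section{Preliminaries}\label{prelim}

Throughout, $M$ is a connected oriented 4-manifold with a smooth Riemannian metric, which we use to identify vectors with 1-forms. Every OCS is required to induce the given orientation. The base of the twistor fibration of $\FF$ is therefore $\Pb$.

\subsection{The twistor operator}
We regard self-dual 2-forms as skew endomorphisms, and denote their bundle by $\Lambda$. It has local frames $I_1,I_2,I_3$ of almost complex structures with $I_1I_2=I_3$, which we declare to be oriented and orthonormal. Set $\omega_i=\la I_i\,\cdot,\cdot\ra$. For $b,c\in\Lambda$ and 1-forms $\xi,\eta$,
\begin{equation}\label{alg}
bc=-\la b,c\ra+b\times c,\qquad \xi\wedge\eta\wedge\omega_i=\la I_i\xi,\eta\ra\,\vol .
\end{equation}
A vector $v$ defines a $\Lambda$-valued 1-form
\[\textstyle \iota v=\sum_i I_iv\otimes I_i .\]
If $v\ne0$, this is a surjection $T_xM\to\Lambda_x$ with kernel $\RR v$. The \emph{twistor operator} $\Tt$ sends a section $\phi$ of $\Lambda$ to the component of $\nabla\phi$ orthogonal to the image of $\iota$. Its symbol is injective, since that image contains no tensor of rank one. Interior elliptic regularity therefore applies to $\Tt$.

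On flat $\RR^4$ we write $\Tt_0$ for this operator, $\Pp$ for its kernel, and $B$ for the unit ball. For an anti-self-dual endomorphism $A$, set
\[\textstyle Q_A(x)=\sum_i\la I_ix,Ax\ra I_i .\]
Then $Q_A(x)x=|x|^2Ax$ and $|Q_A(x)|=|x||Ax|$. If $A\ne0$, then $A$ is a multiple of a complex structure, and $Q_A$ vanishes only at the origin.

\begin{lemma}\label{flat}
The space $\Pp$ consists of the polynomials $c+(\iota v)(x)+Q_A(x)$, with $c,v,A$ constant. For $1<p<\infty$ and $\psi\in W^{2,p}(B,\Lambda)$,
\[\inf_{P\in\Pp}\|\psi-P\|_{W^{2,p}(B)}\le C\|\Tt_0\psi\|_{W^{1,p}(B)} .\]
\end{lemma}

\begin{proof}
If $\nabla\phi=\iota V$, then each 1-form $I_iV$ is closed. The matrix $N=\nabla V$ thus satisfies $N^\top=I_iNI_i$ for all $i$. Comparing these equations, we see that $N$ commutes with every $I_i$ and is skew. So $V$ is a Killing field with anti-self-dual derivative. Since $\nabla Q_A=-2\iota(Ax)$, the first statement follows.

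In particular, $\Tt_0$ is injective on homogeneous cubics. Hence the third derivatives of any $\psi$ are constant linear combinations of the second derivatives of $\Tt_0\psi$. Ne\v cas' inequality \cite{Nec} states that $\|h-h_B\|_{L^p(B)}\le C\|\nabla h\|_{W^{-1,p}(B)}$, where $h_B$ is the mean of $h$. Apply it to $h=\nabla^2\psi$ and use Poincar\'e's inequality. This gives the estimate for some polynomial $P$ of degree at most 2. Then $\|\Tt_0P\|\le C\|\Tt_0\psi\|_{W^{1,p}}$, and by finite dimensionality we may replace $P$ by its projection to $\Pp$.
\end{proof}

\subsection{The twistor space}\label{twistor}
We recall some facts from \cite{AHS,Sal}. The twistor space $\pi\colon Z\to M$ is the unit sphere bundle of $\Lambda$. At $u\in Z$, its almost complex structure $\JJ$ acts by $u$ on horizontal vectors and by $u\times$ on vertical ones. The involution $j(u)=-u$ is anti-holomorphic. A section $J$ of $Z$ is integrable if and only if its graph has $\JJ$-invariant tangent spaces, that is,
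\begin{equation}\label{int}
\nabla_{JX}J=J\times\nabla_XJ\qquad\hbox{for all }X .
\end{equation}

Locally, $TM\otimes\CC=\Sp\otimes\Sp'$ and $\Lambda\otimes\CC=S^2\Sp$, where $\Sp,\Sp'$ are the spin bundles, and $Z=\PP(\Sp)$. A spinor $\zeta$ over $u=I_1$ has a square $n(\zeta)$ proportional to $I_2+iI_3$. The kernel of the endomorphism $n(\zeta)$ is the space $\zeta\otimes\Sp'$ of $(0,1)$-vectors for $u$. An element $\phi\in\Lambda\otimes\CC$ defines a binary quadratic $\phi(\zeta)=\la\phi,n(\zeta)\ra$, where the inner product is extended bilinearly. If $\phi$ is real and non-zero, the roots are $\pm\phi/|\phi|$. Similarly, $W^+$ defines a quartic $W(\zeta)=W^+(n(\zeta),n(\zeta))$.

Given a frame $e_1,e_2$ of $\Sp'$, let $D_k$ be the horizontal lift of $\zeta\otimes e_k$ to $\Sp$. In an affine coordinate on the fiber, $T^{0,1}Z$ is spanned by the images of $D_1,D_2$ and by $\partial/\partial\bar\zeta$. Modulo $T^{0,1}Z$, their only bracket that can be non-zero is $[D_1,D_2]$, and it is a multiple of $W\,\partial/\partial\zeta$. In particular, $W$ vanishes on the graph of any OCS.

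\begin{lemma}\label{smooth}
A 4-dimensional $C^1$ submanifold of $Z$ with $\JJ$-invariant tangent spaces is smooth. It is real-analytic if the metric is.
\end{lemma}

\begin{proof}
Choose coordinates in $\CC^2\times\CC$ such that, at the origin, $\JJ$ is standard and the tangent space is $\CC^2$. The submanifold is the graph of a function $h$. By the implicit function theorem, invariance gives an equation $\bar\partial h=G(z,h,\partial h)$, where $G$ is smooth and its derivative in the last variable vanishes at the origin. Difference quotients $w$ of $h$ are bounded and satisfy $|\bar\partial w|\le\varepsilon|\nabla w|+C$ on a small ball. The $L^p$ estimate for $\bar\partial$ now gives $h\in W^{2,p}$ near the origin, with $p>4$. Applying $\bar\partial^*$ produces a quasilinear elliptic system of second order, and the regularity theorems of \cite[Chapter 6]{Mor} finish the proof.
\end{proof}

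\section{Structures of finite energy}\label{energy}

In this section $M$ need not be compact, and all the arguments are local.

\begin{definition}
A \emph{finite-energy OCS} is a section $J\in W^{1,2}_{\rm loc}(M,\Lambda)$ satisfying $|J|=1$ and \eqref{int} almost everywhere. Its \emph{singular set} $\Sing J$ is the complement of the largest open set on which it has a smooth representative.
\end{definition}

At a point where $J=I_1$, equation \eqref{int} says that $\nabla J$ is a complex linear map $T_xM\to J^\perp$. These maps are precisely the tensors $I_2v\otimes I_2+I_3v\otimes I_3$. Hence \eqref{int} is equivalent to
\begin{equation}\label{basic}
\nabla J+\alpha\otimes J=\iota v,\qquad \alpha=Jv,
\end{equation}
for some $v\in L^2_{\rm loc}$. We have $|\nabla J|^2=2|\alpha|^2$, and $2\alpha$ is the Lee form.

\subsection{A linear equation}
The first step is to control the derivatives of $\alpha$ across the singular set.

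\begin{lemma}\label{lee}
Let $J$ be a finite-energy OCS. The distribution $d^+\alpha$ is locally bounded. Moreover, there is a locally bounded function $q$ such that
\begin{equation}\label{ricc}
\int\eta|\alpha|^2+\la d\eta,\alpha\ra=\int q\eta\qquad\hbox{for all }\eta\in C_c^\infty(M).
\end{equation}
If $W^+=0$, then $6q$ is the scalar curvature.
\end{lemma}

\begin{proof}
Let $R$ be the curvature of $\Lambda$. For a compactly supported $\Lambda$-valued 2-form $\Theta$,
\begin{equation}\label{stokes}
\int\la RJ\wedge\Theta\ra=\int\la\nabla J\wedge d^\nabla\Theta\ra .
\end{equation}
This is Stokes' theorem for smooth sections of $\Lambda$ and smooth $\Theta$. By density, it holds when both are of class $W^{1,2}$. We make two choices of $\Theta$.

Let $\chi$ be a smooth compactly supported section of $\Lambda$, and put
\[\textstyle \Psi=\chi\otimes J+J\otimes\chi-\frac12\la\chi,J\ra(J\otimes J+\mathrm{Id}),\qquad \Theta=\sum\Psi_{ik}\,\omega_i\otimes I_k .\]
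Then $\Psi\in W^{1,2}\cap L^\infty$ is symmetric and trace-free, and $\la J,\Theta\ra$ is the 2-form $\chi$. For every 1-form $\xi$, \eqref{alg} gives
\[\textstyle \xi\wedge\la\iota v\wedge\Theta\ra=\sum\Psi_{ik}\la I_i\xi,I_kv\ra\,\vol=0 .\]
So $\la\iota v\wedge\Theta\ra=0$. The covariant derivatives of $\Psi$ are also symmetric and trace-free, so $\la\iota v\wedge d^\nabla\Theta\ra=0$ as well. By \eqref{basic}, almost everywhere,
\[\la\nabla J\wedge d^\nabla\Theta\ra=-\alpha\wedge\big(d\chi-\la\nabla J\wedge\Theta\ra\big)=-\alpha\wedge(d\chi+\alpha\wedge\chi)=-\alpha\wedge d\chi .\]
Thus $|\int\alpha\wedge d\chi|\le C\int|R||\chi|$, which is the first assertion.

Next take $\Theta=\eta\Theta_0$, where $\Theta_0=\sum\omega_i\otimes(J\times I_i)$. At a point where $J=I_1$, we have $\Theta_0=\omega_2\otimes I_3-\omega_3\otimes I_2$, and
\begin{align*}
\la\nabla J\wedge d^\nabla\Theta_0\ra&=2\,I_2v\wedge I_3v\wedge\omega_1=2|\alpha|^2\vol,\\
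\la\nabla J\wedge d\eta\wedge\Theta_0\ra&=I_3v\wedge d\eta\wedge\omega_2-I_2v\wedge d\eta\wedge\omega_3=2\la d\eta,\alpha\ra\vol .
\end{align*}
So \eqref{stokes} gives \eqref{ricc}, with $2q\,\vol=\la RJ\wedge\Theta_0\ra$. If $W^+=0$ and $s$ is the scalar curvature, the self-dual part of $RJ$ is $\frac{s}{12}\Theta_0$, and $q=s/6$.
\end{proof}

\begin{proposition}\label{linear}
Let $J$ be a finite-energy OCS. Near any point there are a 1-form $a\in W^{1,p}$ and a section $\phi\in W^{2,p}$ of $\Lambda$, for all $p<\infty$, such that
\begin{equation}\label{tw}
\nabla\phi+a\otimes\phi=\iota V
\end{equation}
for a continuous vector field $V$. Almost everywhere, $\phi\ne0$ and $J=\phi/|\phi|$.
\end{proposition}

\begin{proof}
On a small ball, choose $f\in W^{1,2}_0$ so that $a=\alpha-df$ is coclosed. Since $d^+a=d^+\alpha$ is bounded and $d^*+d^+$ is elliptic, $a\in W^{1,p}_{\rm loc}$ for all $p$. For $\eta\ge0$, equation \eqref{ricc} gives
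\[\int\la df,d\eta\ra=\int\la\alpha,d\eta\ra\le C\int\eta .\]
So $f$ is bounded above, by the weak maximum principle. Therefore $\phi=e^fJ$ belongs to $W^{1,2}\cap L^\infty$, and \eqref{basic} becomes \eqref{tw} with $V=e^fv$. Now $\Tt\phi$ is a component of $-a\otimes\phi$. Elliptic regularity gives first $\phi\in W^{1,p}_{\rm loc}$ and then $\phi\in W^{2,p}_{\rm loc}$. The continuity of $V$ follows from \eqref{tw}.
\end{proof}

\subsection{Points and curves}
At a zero of $\phi$ where $V\ne0$, the derivative $\nabla\phi$ is surjective. The remaining zeros are described by the next result.

\begin{lemma}\label{blow}
Let $a,\phi,V$ be as in \eqref{tw}, with the stated regularity and with $\phi\ne0$ almost everywhere. Suppose that $\phi$ and $V$ vanish at the origin of normal coordinates. Then there is $A\ne0$ such that $\phi_r(x)=r^{-2}\phi(rx)$ converges to $Q_A$ in $C^1(\overline B)$ as $r\to0$.
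\end{lemma}

\begin{proof}
Use radially parallel frames. Fix $p>4$, and let $\|\cdot\|$ be the norm of $W^{2,p}(B)$, which controls the $C^1$ norm. The rescaled form $r\,a(rx)$ is $O(r)$ in $W^{1,p}(B)$. The coefficients of the rescaled twistor operator differ from those of $\Tt_0$ by $O(r)$ in $C^1$. Hence $\|\Tt_0\phi_r\|_{W^{1,p}}\le Cr\|\phi_r\|$.

By Lemma \ref{flat}, $\phi_r$ is within $Cr\|\phi_r\|$ of an element of $\Pp$. As $\phi_r$ and its derivative vanish at the origin, we may discard the constant and linear terms of that element. For small $r$, we obtain a homogeneous quadratic $P_r\in\Pp$ with
\[\|\phi_r-P_r\|\le Cr\|P_r\| ,\]
and $P_r\ne0$ since $\phi_r\ne0$. If $r/2\le t\le r$, rescaling this inequality gives $\|\phi_t-P_r\|\le Cr\|P_r\|$. Consequently $\|P_t-P_r\|\le Cr\|P_r\|$. Iterate over dyadic scales. The products $\prod_k(1\pm C2^{-k}r)$ converge to positive numbers, so $\|P_r\|$ is bounded above and away from zero. It follows that $P_r$ converges to a non-zero limit.
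\end{proof}

\begin{theorem}\label{reg}
Let $J$ be a finite-energy OCS on a smooth Riemannian 4-manifold, and let $S_+\subset Z$ be the closure of its graph over $M\setminus\Sing J$.
\begin{enumerate}
\item[(i)] $\Sing J$ is the disjoint union of a closed discrete set and a properly embedded smooth 1-dimensional submanifold $\Gamma$.
\item[(ii)] $S_+$ contains $\pi^{-1}(\Sing J)$, and is a smooth complex surface with boundary $\pi^{-1}(\Gamma)$.
\item[(iii)] Near $\pi^{-1}(\Gamma)$, the union $S_+\cup j(S_+)$ is a smooth complex surface without boundary, in which the fibers over $\Gamma$ have self-intersection $0$. Vectors of this surface transverse to $\pi^{-1}(\Gamma)$ project to vectors not tangent to $\Gamma$.
\item[(iv)] The fiber $L$ over an isolated singular point has self-intersection $1$ in $S_+$, and $d\pi$ is injective on each normal space of $L$ in $S_+$.
\end{enumerate}
\end{theorem}

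\begin{proof}
We use Proposition \ref{linear}. Where $\phi\ne0$, the structure $J$ is $C^1$, and hence smooth by Lemma \ref{smooth}. Let $x_0$ be a zero of $\phi$, and put $L=\pi^{-1}(x_0)$. We shall find that $L\subset S_+$, so that $\Sing J$ is exactly the zero set of $\phi$.

Suppose first that $V(x_0)\ne0$. The zero set is locally a $C^1$ curve $\Gamma$ tangent to $V$. Let $\Sigma\subset Z$ be the zero set of the vertical vector field $u\mapsto\phi-\la\phi,u\ra u$. It is the union of $\pi^{-1}(\Gamma)$ and the graphs of $\pm J$. This field is transverse to the zero section, since $\nabla\phi$ is surjective along $\Gamma$. So $\Sigma$ is a $C^1$ submanifold of dimension 4, and the two graphs are dense in it. By continuity and Lemma \ref{smooth}, $\Sigma$ is a smooth complex surface. At $u\in\pi^{-1}(\Gamma)$ we have $(\iota V)(uV)=|V|^2u$. The horizontal lift of $uV$ is therefore tangent to $\Sigma$, and $\la\phi,u\ra$ has positive derivative along it. Thus $S_+$ is one side of the hypersurface $\pi^{-1}(\Gamma)$ in $\Sigma$. Nearby fibers displace $L$, so $L^2=0$, and (iii) follows.

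By Kodaira's theorem \cite{Kod}, a neighbourhood of $L$ in $\Sigma$ is the product of $\PP^1$ with a disc. The involution $j$ induces an anti-holomorphic involution near the centre of the disc, whose fixed set is a smooth arc $\gamma$. The twistor fibers give a continuous injection of a neighbourhood of $x_0$ in $\Gamma$ into $\gamma$, and such a map is open. Hence $\pi^{-1}(\Gamma)$ coincides with $\gamma\times\PP^1$ near $L$, and $\Gamma$ is smooth.

Suppose next that $V(x_0)=0$. By Lemma \ref{blow}, the zero is isolated. Multiplying $\phi$ by a positive constant, we may assume that $A^2=-1$. Then $J(rx)$ converges in $C^1_{\rm loc}(\RR^4\setminus0)$ to the unit element $J_A(x)$ determined by $J_A(x)x=Ax$. For $u\in L$, set
\[E_u=\{x\in\RR^4\mid ux=Ax\}.\]
These planes are the complex lines of $(\RR^4,A)$, and $E_u^\perp=E_{-u}$. So $J_A$ is the Hopf map. For $0\ne w\in E_u$, the map $y\mapsto J_A(w+y)$ is a diffeomorphism from $E_{-u}$ to $L\setminus\{-u\}$ taking $0$ to $u$.

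Apply the implicit function theorem at the scale $|w|$. For small $0\ne w\in E_u$, the equation $J(w+y)=u$ has a unique solution $y=h(w,u)\in E_{-u}$ with $|y|\le|w|$. The function $h$ is $C^1$, with $h=o(|w|)$ and $dh\to0$ as $w\to0$. Every point $(x,u)$ of the graph with $x$ small arises in this way, because $u$ is close to $J_A(x)$. Setting $h(0,u)=0$, we see that near $L$
\[S_+=\{(w+h(w,u),u)\mid u\in L,\ w\in E_u\}\]
is a $C^1$ submanifold, in which $L$ has normal bundle $E$. It is a smooth complex surface by Lemma \ref{smooth}. The total space of $E$ is the blow-up of $(\RR^4,A)$ at the origin. Since $A$ induces the orientation opposite to that of $J$, we get $L^2=+1$.
\end{proof}

\begin{corollary}\label{remove}
Let $K\subset M$ be a closed set of $\sigma$-finite 2-dimensional Hausdorff measure. Every OCS of class $C^1$ on $M\setminus K$ is a finite-energy OCS on $M$.
\end{corollary}

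\begin{proof}
Applying \eqref{ricc} to $\eta^2$ gives
\[\int\eta^2|\alpha|^2\le4\int|d\eta|^2+2\int q\eta^2\qquad\hbox{for }\eta\in C_c^\infty(M\setminus K),\]
and $|q|\le C|R|$. The set $K$ has zero capacity \cite[\S4.7]{EG}. So for $\eta\in C^\infty_c(M)$ there are smooth functions $0\le\psi_i\le1$, equal to $1$ near $K\cap\operatorname{supp}\eta$, that tend to $0$ in $W^{1,2}$. The sections $(1-\psi_i)\eta J$ are then bounded in $W^{1,2}$, and converge to $\eta J$ in $L^2$.
\end{proof}

\section{Singular structures on closed manifolds}\label{global}

When $M$ is closed, Theorem \ref{reg} produces a compact complex surface containing a smooth rational curve $L$. We shall use the following facts \cite[V.4.3]{BHPV}. If $L^2>0$, the surface is rational. If $L^2=0$, it is obtained from a $\PP^1$-bundle over a curve by blowing up, and $L$ is a fiber.

\begin{theorem}\label{top}
Let $J$ be a finite-energy OCS on a closed manifold $M$, with $\Sing J\ne\varnothing$. Then one of the following holds, for some $n\ge0$.
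\begin{enumerate}
\item[(i)] $\Sing J$ is a single point, and $M$ is diffeomorphic to $n\Pb$.
\item[(ii)] $\Sing J$ consists of $k\ge1$ circles, and $M$ is diffeomorphic to $m(S^1\times S^3)\,\#\,n\Pb$, where $m+1-k$ is even and non-negative.
\end{enumerate}
The diffeomorphisms preserve orientation, so $b^+(M)=0$. The empty sum is $S^4$.
\end{theorem}

\begin{proof}
Let $S=S_+$ if $\Gamma$ is empty. Otherwise, let $S$ be obtained by gluing $S_+$ and $j(S_+)$ along their boundary. In either case $S$ is a compact connected complex surface.

Suppose that there is an isolated singular point $x_0$, with fiber $L$. Then $S$ is rational. By the Hodge index theorem, every curve disjoint from $L$ has negative self-intersection, so $\Sing J=\{x_0\}$. Since $H^1(\Oo_S)=0$ and $L^2=1$, the system $|L|$ is a net without base points. It exhibits $S$ as an iterated blow-up of $\PP^2$ away from a line. By Theorem \ref{reg}(iv), the squared distance from $x_0$ pulls back to a function with a Morse--Bott minimum along $L$. The preimage of a small ball is thus a tubular neighbourhood of $L$. The complement of the ball is therefore $D^4\#\,n\Pb$. Every diffeomorphism of $S^3$ extends over $D^4$ \cite{Cerf}, and (i) follows.

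Otherwise, $\Sing J=\Gamma$ consists of $k$ circles. There is a ruling $p\colon S\to C$ having one twistor fiber as a fiber. The other twistor fibers over $\Gamma$ are disjoint from it and have self-intersection $0$, so they too are smooth fibers of $p$. Any remaining fiber of $p$ is connected and misses $\partial S_+$. Hence $S_+=p^{-1}(C_+)$, where $C_+$ is a connected surface, of genus $g$ say, with $k$ boundary circles. It follows that
\[S_+\cong(C_+\times S^2)\,\#\,n\Pb .\]
Let $t\ge0$ be a boundary defining function on $S_+$, and let $y\in\RR^3$ be normal coordinates to $\Gamma$. By Theorem \ref{reg}(iii), $y\circ\pi=tY$ with $Y$ smooth and non-zero. So the distance from $\Gamma$ pulls back to a boundary defining function, and a thin tube around $\Gamma$ pulls back to a collar. Thus $M$ is obtained by attaching $k$ copies of $S^1\times D^3$ to $S_+$. Every diffeomorphism of $S^1\times S^2$ extends over $S^1\times D^3$ \cite{LP}, so $M\cong\partial(C_+\times D^3)\,\#\,n\Pb$. This is (ii), with $m=2g+k-1$.
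\end{proof}

\begin{example}
All these cases occur. For (i), take a Hermitian metric on a blow-up of $\CC^2$ equal to $|z|^{-4}|dz|^2$ near infinity, and add one point. For (ii), let $t+ir$ be a holomorphic coordinate near each boundary circle $r=0$ of a bordered Riemann surface $C_+$. On a blow-up of the interior of $C_+\times\PP^1$, take a Hermitian metric equal to $dt^2+dr^2+r^2g_{S^2}$ for small $r$. Its completion is a smooth closed manifold, obtained by adding $k$ circles.
\end{example}

For Einstein metrics, the structures themselves can be listed.

\begin{corollary}\label{einstein}
Let $J$ be a finite-energy OCS on a closed Einstein manifold $M$, with $\Sing J\ne\varnothing$. Then $M$ is the round $S^4$ or the Fubini--Study $\Pb$. On $S^4$, the graph of $J$ lies in a plane or a smooth $j$-invariant quadric. On $\Pb$, it lies in a surface of bidegree $(1,0)$ or $(0,1)$, or in a smooth $j$-invariant surface of bidegree $(1,1)$.
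\end{corollary}

\begin{proof}
By the Riemannian Goldberg--Sachs theorem \cite{AG}, $W^+$ has a repeated eigenvalue off $\Sing J$, and hence everywhere. On an Einstein manifold, such a $W^+$ vanishes either identically or nowhere \cite[Proposition 5]{Der}. The quartic $W$ vanishes on $S_+$, which contains a whole fiber. So $W^+\equiv0$. Taking $\eta=1$ in \eqref{ricc} shows that the scalar curvature is positive. By \cite{H2,FK}, $M$ is $S^4$ or $\Pb$ with its standard metric.

The surface $S$ of the previous proof is embedded in $Z$. It meets a general fiber once in case (i). In case (ii), it meets a general fiber twice and is $j$-invariant. In $\FF$, a surface of bidegree $(a,b)$ meets a general fiber $a+b$ times, and $j$ exchanges $a$ and $b$. The result follows.
\end{proof}

The manifold $\Pb$ has no almost complex structure. So the structures $\pm J_q$ and $\pm J_S$ of \cite[\S\S6--7]{ABBS} account for every OCS on the Fubini--Study $\Pb$ minus a closed set of $\sigma$-finite area.

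\section{Analytic continuation}\label{cont}

In this section, $M$ is closed, the metric is real-analytic and $W^+\not\equiv0$. We fix an OCS $J$ on a non-empty connected open set $U$. Our plan is to complete its graph to a compact complex surface, and then apply Hodge theory to that surface.

\subsection{The integrable factors of the Weyl tensor}
Let $\Oo_x$ be the ring of germs at $x$ of complex-valued real-analytic functions. In analytic spin frames, $W$ is a non-zero element of the unique factorization domain $\Oo_x[\zeta_0,\zeta_1]$. The fields $D_1,D_2$ are derivations of this ring that raise degrees by one. Call a form $P$ \emph{integrable} if it divides $D_1P$ and $D_2P$. Products of integrable forms are integrable, and so are the factors of a square-free integrable form. Let $\Phi_x$ be the product of the distinct integrable irreducible factors of $W$ of positive degree. It is defined up to a unit.

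\begin{lemma}\label{divisor}
The form $\Phi_x$ represents $\Phi_y$ for all $y$ near $x$. The zero sets of these forms make up a compact $j$-invariant subset $S\subset Z$, which contains the graph of every local OCS.
\end{lemma}

\begin{proof}
Let $P_i$ be the distinct irreducible factors of $W$ of positive degree at $x$. The coefficients of each $P_i$ are coprime, and the discriminant of $\prod P_i$ is a non-zero germ. Both properties persist at nearby points $y$. So at $y$, the form $\prod P_i$ is again the product of the distinct irreducible factors of $W$ of positive degree. If $P_i$ is integrable, so are its factors at $y$. If it is not, then the resultant of $P_i$ and some $D_kP_i$ is a non-zero germ at $x$, and hence at $y$. An integrable factor of $P_i$ at $y$ would divide both forms, so there is none. This proves the first statement.

The quaternionic structure of $\Sp$ preserves $W$ and the span of the $D_k$, so $j(S)=S$. Near each point of a dense open set, $W$ is a product of linear factors whose roots are either identical or disjoint. There, the graph of an OCS is the zero set of one such factor $P$. Its tangent spaces are $\JJ$-invariant, so $D_kP$ vanishes on it, and $P$ is integrable. The graph therefore lies in $S$ over a dense set, and hence everywhere.
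\end{proof}

We drop the subscript from $\Phi$. Its degree $d\le4$ is constant. Let $K\subset M$ be the set where all its coefficients vanish. They are coprime, so $K$ is an analytic set of dimension at most 2. Let $M^\circ$ be the dense open set where the discriminant of $\Phi$ is non-zero. Over $M^\circ$, the set $S$ is a $d$-sheeted covering. Each local sheet is the graph of an OCS, because $d\Phi$ has type $(1,0)$ along it.

\begin{proposition}\label{resolve}
There are a compact complex surface $\widetilde S$, possibly disconnected, and a real-analytic $\JJ$-holomorphic map $F\colon\widetilde S\to Z$ with image $S$, which is an isomorphism onto $S$ over $M^\circ$. The involution $j$ lifts to $\widetilde S$.
\end{proposition}

\begin{proof}
Complexify $Z$ near a point $u\in S$. Then $T^{0,1}Z$ extends to a holomorphic distribution $\mathcal H$ of rank 3, and $\Phi$ defines a hypersurface $Y$. Vector fields in $\mathcal H$ preserve the ideal $(\Phi)$, so their flows preserve $Y$. Since $\Phi$ divides $W$, their brackets lie in $\mathcal H$ at the points of $Y$.

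Choose holomorphic coordinates $(z,w)\in\CC^3\times\CC^3$ centred at $u$, with $\mathcal H_u=\ker dz$. The distribution has a frame
\[\textstyle X_k=\partial/\partial w_k+\sum_l c_{kl}\,\partial/\partial z_l,\qquad k=1,2,3 .\]
The brackets of these fields have no $\partial/\partial w$ component, so they vanish on $Y$. Hence the flows commute on $Y$. Move each point to $\{w=0\}$ along $X_3,X_2,X_1$ in turn, and let $z'$ be the $z$-coordinate of the endpoint. Then
\[Y=\{h(z')=0\},\qquad X_kz'=0\ \hbox{ on }Y,\]
where $h$ is the restriction of $\Phi$ to $\{w=0\}$. Moreover, $dz'=dz$ at $u$.

As $\mathcal H_u$ contains no non-zero real vector, $z'$ restricts to a real-analytic chart on $Z$. In this chart $S$ is a complex hypersurface, and $dz'$ is $\JJ$-linear at every point of $S$. The transition maps between such charts restrict to homeomorphisms of hypersurfaces that are holomorphic on the regular loci. They therefore lift to isomorphisms of the normalizations, which patch together to form a compact normal surface. For the same reason, $j$ lifts to an anti-holomorphic involution of this surface. We take $\widetilde S$ to be its minimal resolution.
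\end{proof}

Choose a ball in $U\cap M^\circ$. Let $X_1$ be the component of $\widetilde S$ containing the graph of $J$ over that ball. Put $X=X_1\cup j(X_1)$ and $f=\pi\circ F\colon X\to M$. By analyticity, $f^{-1}(M^\circ)$ is dense in $X$. Over $M^\circ$, the map $f$ is an orientation-preserving covering, and $j$ acts freely on its fibers. The number of sheets is $\deg f$ on every component of $M^\circ$, so $\deg f$ equals $2$ or $4$.

\subsection{Two sheets}
In this case the results of Section \ref{energy} apply.

\begin{proposition}\label{two}
If $\deg f=2$, then $U$ lifts to a covering of $M$ of degree at most $2$, on which $J$ extends to a finite-energy OCS.
\end{proposition}

\begin{proof}
Let $x\notin K$, so that $F(X)$ has finitely many points over $x$. Over a small ball around $x$, the manifold $X$ splits into disjoint non-empty open pieces, one for each of these points. Each piece maps properly to the ball with positive degree. So there are exactly two points, and they are antipodal. Since $F(X)$ is compact, it defines a continuous section $\sigma$ of the bundle $Z/j$ over $M\setminus K$.

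On $M^\circ$ this section is analytic. The volume form of the graph of an OCS is $(1+\frac12|\nabla J|^2)\vol$, and $F(X)$ has finite volume. Hence $\nabla\sigma\in L^2(M^\circ)$. In a coordinate ball, almost every line parallel to a given axis misses $K$ and meets $M\setminus M^\circ$ in a discrete set. So $\sigma$ is absolutely continuous on almost all such lines, and $\sigma\in W^{1,2}$.

A $W^{1,2}$ map from a ball to $\RR\PP^2$ lifts to a $W^{1,2}$ map to $S^2$, uniquely up to sign \cite{BC}. The local lifts of $\sigma$ define a double covering $M'$ of $M$, possibly trivial, and a finite-energy OCS $J'$ on $M'$. Let $\Sigma\subset M$ be the image of its singular set. By Theorem \ref{reg}, $\Sigma$ has codimension at least 3. On the connected set $U\setminus\Sigma$, both $\sigma$ and $\pm J$ are analytic by Lemma \ref{smooth}, so they agree. Thus $J$ selects a section of $M'$ over $U\setminus\Sigma$, and this extends over $U$.
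\end{proof}

\subsection{Four sheets}
Here we must rule out branching. We begin with a local computation.

\begin{lemma}\label{angle}
Let $J_1,J_2$ be orthogonal complex structures that make an angle $\theta\in(0,\pi)$ in $\Lambda$, with forms $\alpha_1,\alpha_2$ as in \eqref{basic}. If $\omega$ is a nowhere zero closed self-dual form orthogonal to both, then
\[\alpha_1+\alpha_2=-d\log\big(|\omega|\sin\theta\big).\]
\end{lemma}

\begin{proof}
Write $J_1\times J_2=\sin\theta\,\nu$, so that $\omega=\pm|\omega|\nu$. We have $v_i=-J_i\alpha_i$ and
\[J_1J_2=-\cos\theta+\sin\theta\,\nu,\qquad J_2J_1=-\cos\theta-\sin\theta\,\nu .\]
Differentiating $\cos\theta=\la J_1,J_2\ra$ by means of \eqref{basic} gives
\[d\cos\theta=J_2v_1+J_1v_2-\cos\theta\,(\alpha_1+\alpha_2)=\sin\theta\;\nu(\alpha_1-\alpha_2).\]
Hence $d\theta=-\nu(\alpha_1-\alpha_2)$.

Let $J^1,J^2$ be the basis of $\nu^\perp$ dual to $J_1,J_2$. Thus $J^1=(J_1-\cos\theta\,J_2)/\sin^2\theta$, and symmetrically for $J^2$. We find that
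\[J^1J_1=-1+\cot\theta\,\nu,\qquad J^2J_2=-1-\cot\theta\,\nu .\]
Differentiating $\la\nu,J_i\ra=0$ gives $\nabla\nu=-\sum\nu v_i\otimes J^i$. Since $\nu$ anticommutes with $J^i$, the divergence $\sum_k(\nabla_{E_k}\nu)E_k$, computed in an orthonormal frame $E_k$, equals $\nu\sum J^iv_i$. The form $\omega$ is coclosed, so
\[\textstyle d\log|\omega|=-\sum J^iv_i=\sum J^iJ_i\alpha_i=-(\alpha_1+\alpha_2)-\cot\theta\,d\theta .\qedhere\]
\end{proof}

\begin{proposition}\label{four}
If $\deg f=4$ and $b^+(M)\ge2$, then $M^\circ=M$.
\end{proposition}

\begin{proof}
Consider two spaces of closed 2-forms on $X_1$. The first consists of the pullbacks of self-dual harmonic forms on $M$, and has dimension $b^+(M)$. The second consists of the real parts of holomorphic 2-forms, and has dimension $2p_g(X_1)$. On the dense set $f^{-1}(M^\circ)$, all these forms are self-dual for the pulled-back metric. So every non-zero form in the sum of the two spaces has positive square. That sum therefore has dimension at most $b^+(X_1)$, and $b^+(X_1)\le2p_g(X_1)+1$ for any compact complex surface \cite[IV.2]{BHPV}. Since $b^+(M)\ge2$, the two spaces meet non-trivially.

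We obtain a self-dual harmonic form $\omega\not\equiv0$ on $M$ whose pullback to $X_1$ has no $(1,1)$ part. It is orthogonal to every point of $F(X_1)$ over $M^\circ$. By symmetry, it is orthogonal to all four local sheets $\pm J_1,\pm J_2$ of $S$. Being analytic, $\omega$ is non-zero on a dense open set.

Now work on a small ball around any point of $M$, with a fixed representative $\Phi$. The quotients $D_k\Phi/\Phi$ are linear in $\zeta$ with analytic coefficients. So there is a bounded complex 1-form $\lambda$ on the ball such that
\[D_k\Phi=\lambda(\zeta\otimes e_k)\,\Phi .\]
Locally on $M^\circ$, we have $\Phi=g\,J_1(\zeta)J_2(\zeta)$ for a nowhere zero function $g$. The vector $\zeta\otimes e_k$ lies in the kernel of $n(\zeta)$, so \eqref{basic} gives $D_kJ_i(\zeta)=-\alpha_i(\zeta\otimes e_k)J_i(\zeta)$. These vectors span $TM\otimes\CC$, and thus
\[d\log g=\lambda+\alpha_1+\alpha_2 .\]

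The function $G=|g||\omega|\sin\theta$ does not depend on how the sheets are labelled. By Lemma \ref{angle},
\begin{equation}\label{logG}
d\log G=\operatorname{Re}\lambda\qquad\hbox{wherever }G>0 .
\end{equation}
The resultant of $J_1(\zeta)$ and $J_2(\zeta)$ is a constant multiple of $\sin^2\theta$. So the discriminant of $\Phi$ has modulus $c|g|^6\sin^4\theta$ with $c>0$, and $G^6\le C|\operatorname{disc}\Phi|$. Hence $G$ extends continuously to the whole ball, with value zero outside $M^\circ$. It is positive somewhere. By \eqref{logG}, it cannot reach zero along a segment that starts at such a point. So $G>0$ throughout, and the ball lies in $M^\circ$.
\end{proof}

\subsection{The continuation theorem}
We can now assemble the two cases.

\begin{theorem}\label{main}
Let $M$ be a closed oriented real-analytic Riemannian 4-manifold with $W^+\not\equiv0$, and let $J$ be an OCS on a non-empty connected open set $U$. Then at least one of the following holds.
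\begin{enumerate}
\item[(i)] $U$ lifts to a covering $M'$ of degree at most $4$, and $J$ extends to a smooth OCS on the whole of $M'$.
\item[(ii)] $U$ lifts to a covering $M'$ of degree at most $2$, diffeomorphic to $m(S^1\times S^3)\,\#\,n\Pb$, and $J$ extends to the complement in $M'$ of one point or of finitely many disjoint circles.
\item[(iii)] $b^+(M)\le1$, and near each point of a dense open set there are two orthogonal complex structures $J_1\ne\pm J_2$.
\end{enumerate}
In particular, \emph{(i)} holds whenever $b^+(M)\ge2$.
\end{theorem}

\begin{proof}
If $\deg f=2$, then Proposition \ref{two} and Theorem \ref{top} give (i) or (ii). In case (ii), $b^+(M)\le b^+(M')=0$. If $\deg f=4$ and $b^+(M)\le1$, then (iii) holds, with dense open set $M^\circ$. If $\deg f=4$ and $b^+(M)\ge2$, then $S\to M$ is an unbranched covering of degree 4 by Proposition \ref{four}. It carries a tautological OCS, and contains the graph of $J$ by Lemma \ref{divisor}. The component containing that graph gives (i).
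\end{proof}

\begin{corollary}\label{simply}
Let $M$ be a closed simply connected real-analytic Riemannian 4-manifold with $W^+\not\equiv0$, admitting an OCS on some non-empty open set. Then $M$ is homeomorphic to a complex surface or to $n\Pb$. It is diffeomorphic to one of these, except possibly in case \emph{(iii)}. If $b^+(M)\ge2$, then every OCS on a connected open set extends to $M$.
\end{corollary}

\begin{proof}
Only the homeomorphism type in case (iii) needs comment. Since $b^+\le1$, Donaldson's Theorems A and B \cite{Don} and the classification of odd indefinite forms show that $M$ has the intersection form of $n\Pb$, $\PP^2\#\,n\Pb$ or $S^2\times S^2$. Freedman's theorem \cite{Fr} then provides the homeomorphism.
\end{proof}

\begin{example}
No real-analytic metric on $(S^2\times S^2)\,\#\,(S^2\times S^2)$ is Hermitian on any non-empty open set. The signature is zero, so a metric with $W^+\equiv0$ or $W^-\equiv0$ would be conformally flat. This is impossible on a closed simply connected 4-manifold other than $S^4$. For either orientation $b^+=2$, so a local OCS would extend globally. But a simply connected complex surface has odd $b^+$. Analyticity is essential, since a smooth metric can be flat on a ball.
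\end{example}

\section{Discriminant loci in the flag manifold}\label{flag}

We now take $M=\Pb$ and $Z=\FF$. The \emph{discriminant locus} $\Dd$ of a surface $S$ of bidegree $(1,1)$ is the set of points whose fiber does not meet $S$ in exactly two points. If $S$ is smooth and $j(S)\ne S$, then $S$ contains at most two twistor fibers \cite[\S8]{ABBS}.

\begin{theorem}\label{tori}
Let $S\subset\FF$ be a smooth surface of bidegree $(1,1)$ with $j(S)\ne S$, containing exactly $k$ twistor fibers. Then $\Dd$ is homeomorphic to a torus in which each of $k$ disjoint essential circles has been collapsed to a point. If $k=0$, it is a smooth torus isotopic to a principal orbit of $T^2\subset SU(3)$.
\end{theorem}

\begin{proof}
The bundle $\Oo(1,1)$ is the square root of the anticanonical bundle. Its sections are the quadratics $\phi(\zeta)$, where $\phi=\phi_1+i\phi_2$ solves $\nabla\phi=\iota V$ for a complex vector field $V=V_1+iV_2$ \cite{H1}. Let $\phi$ define $S$. Then $\Dd$ is the zero set of $\Delta=\la\phi,\phi\ra$, and the twistor fibers in $S$ lie over the zeros of $\phi$. No non-zero constant multiple of $\phi$ is real.

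Suppose that $u=I_1$ is a multiple root of $\phi(\zeta)$, which includes the case $\phi=0$. Put $n=I_2+iI_3$. At $u$, the differential of the equation of $S$ is the horizontal form
\[nV=nX,\qquad\hbox{where }X=V_1+uV_2 .\]
As $S$ is smooth, $X\ne0$.

\emph{Smooth points.} At a point of $\Dd$ where $\phi\ne0$, we have $\phi=cn$ with $c\ne0$ and $u$ the double root. So $d\Delta=2c\,nX$ has real rank 2. Thus $\Dd$ is a smooth oriented surface there, with tangent plane spanned by $X$ and $uX$. Multiplying $\phi$ by a constant changes the tangent field $X$ by a constant rotation and scaling.

\emph{Zeros of $\phi$.} Here $V_1+uV_2\ne0$ for all $u$, so $\la V,V\ra\ne0$. After multiplying $\phi$ by a constant and choosing the frame, we may assume that $|V_1|=1$ and $V_2=\kappa I_1V_1$ at the point, with $0\le\kappa<1$. Take coordinates $(t,y)\in\RR\times\RR^3$ with $y=\phi_1$, and with $dt=V_1$ at the origin. The linear part of $\phi_2$ is
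\[-\kappa t\,I_1+\kappa\,I_1\times y .\]
We claim that $\phi_2(t,0)=t^mb+O(t^{m+1})$ with $b\ne0$. If $\kappa>0$, this holds with $m=1$ and $b=-\kappa I_1$. If $\kappa=0$, it holds with $m=2$, by Lemma \ref{blow} applied to the non-zero analytic section $\phi_2$.

On $\Dd$ we have $|y|=|\phi_2|$. Since $\kappa<1$, this implies $|y|\le C|t|^m$ near the origin. Substitute $y=t^mY$. Then $t^{-2m}\Delta$ is smooth in $(t,Y)$. At $t=0$, its vanishing reads
\[\la Y,b\ra=0,\qquad |Y|^2=|b|^2+\kappa^2|I_1\times Y|^2 .\]
These equations cut out a circle transversally. So $\Dd$ is locally a cylinder, fibered in circles by $t$, with the circle $t=0$ collapsed. Nearby, $X$ is transverse to these circles, because $dt(X)\ge1-\kappa-o(1)$.

\emph{Global structure.} Remove a small pinched cylinder around each zero of $\phi$. What remains of $\Dd$ is a compact oriented surface with a nowhere zero vector field. Along each boundary circle, this field is homotopic to a transverse one. By the Poincar\'e--Hopf theorem, each component is a torus or an annulus. The pinched cylinders join the annuli into closed chains. It remains to prove that $\Dd$ is connected.

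Let $\mathcal U\subset|\Oo(1,1)|=\PP^7$ be the set of smooth surfaces containing no twistor fiber. The surfaces containing a given fiber form a $\PP^4$. So the complement of $\mathcal U$ is a closed semialgebraic set of real dimension at most 12, and $\mathcal U$ is connected and dense. Over $\mathcal U$, the function $\Delta$ is transverse to zero, so the discriminant loci are all isotopic. The non-real toric surfaces belong to $\mathcal U$, and their discriminant loci are principal orbits of $T^2$ \cite[\S7.2]{ABBS}. This settles the case $k=0$.

In general, choose $S_i\in\mathcal U$ converging to $S$, with discriminant loci $\Dd_i$. Every limit of points of the $\Dd_i$ lies in $\Dd$. By transversality, every point of $\Dd$ with $\phi\ne0$ is such a limit, and these points are dense in $\Dd$. So $\Dd$ is a Hausdorff limit of connected compact sets, and is connected.
\end{proof}

The values $k=0,1,2$ give the smooth, horn and spindle tori of \cite[\S9]{ABBS}, where all three are shown to occur.

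\end{document}
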